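\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[square]{natbib}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\newcommand{\FO}{{\sf FO}}
\newcommand{\PLTL}{{\sf PLTL}}
\newcommand{\EXPSPACE}{{\sf EXPSPACE}}
\newcommand{\inp}{{\sf I}}
\newcommand{\outp}{{\sf O}}
\newcommand{\parr}{{\sf par}}
\newcommand{\varr}{{\sf var}}
\newcommand{\Acc}{{\sf Acc}}
\newcommand{\Init}{{\sf Init}}
\newcommand{\Step}{{\sf Step}}
\newcommand{\Rej}{{\sf Rej}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
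\newcommand{\fB}{\mathfrak{B}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\out}{out}

\begin{document}
\title{Relative unification in temporal logic:\\
the first-order uniformisation problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask when a regular relation between words can be uniformised in
first-order logic, and treat the input as the parameters of a unification
problem. If each output letter has to be defined from the input, the
question is decidable, for finite and for infinite words. If only the graph
of the function has to be definable, it is undecidable. As an application,
unification and admissibility with parameters in linear temporal logic with
past are $\EXPSPACE$-complete.
\end{abstract}

\tableofcontents

\section{Introduction}

Dirk Siefkes \citep{Siefkes} proved that monadic second-order logic on
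infinite words has the uniformisation property: every regular relation
between inputs and outputs contains a regular function with the same
domain. On finite words one simply takes the lexicographically least
output. Vincent Michielini \citep{Michielini} examined this property for
first-order logic $\FO$ and its fragments, where it fails. By \citep{LMS},
it fails in every non-trivial variety of regular languages except the full
one. This leaves an algorithmic question which, to our knowledge, has
remained open:
\begin{center}
\emph{Is it decidable whether a regular relation has a first-order
uniformisation?}
\end{center}
The question has two readings. In the \emph{implicit} reading, which is that
of the two papers just cited, the graph of the function must be defined by
a sentence about input and output together. In the \emph{explicit} reading,
the output at each position must be defined by a formula about the input
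alone. The function with output $0101\cdots$ is first-order in the implicit
sense only.

The explicit reading is also a problem about unification. By Kamp's theorem,
a unifier of a temporal formula $A(\vec p,\vec x)$ that leaves the
parameters $\vec p$ unchanged amounts to first-order definitions of $\vec x$
from $\vec p$ that make $A$ valid. Without parameters, admissibility in
linear temporal logic is decidable \citep{Rybakov} and unification is
unitary \citep{BR}. Parameters are well understood in many transitive modal
logics \citep{Jerabek}. For the next-time operator alone they lead to a
problem on de Bruijn graphs \citep{GM}. For the modal logic ${\sf K}$,
undecidability of unification has recently been announced
\citep{Pawlowski}.

Two special cases of the explicit problem have been decided before. One is
the separation of two regular languages by a first-order sentence, due to
\citep{Henckell} for finite words and to \citep{PZ} for infinite words.
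Here the output is a single bit. The other is the first-order definability
of a given function on finite words \citep{FGL}. Here there is nothing to
choose. In the general problem a choice must be made at every position, and
the choices constrain each other.

Our setting resembles the relative unification of Mojtaba Mojtahedi
\citep{Mojtahedi}, which extends the work of \citep{Ghilardi} on
intuitionistic logic. He keeps the parameters fixed, and asks a substitution
to turn $A$ into a formula in the parameters rather than into $\top$. He
characterises the resulting notion of projectivity by an extension property
relative to the parameters, and then resolves every formula into finitely
many projective pieces. On words, a
uniformisation likewise turns a relation into its domain. His theorems are specific
to intuitionistic logic, but we adapt his notion of projectivity to temporal
logic in Section~\ref{sec-proj}.

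We first introduce an extension property of regular relations that can be
checked on a finite algebra (Definition~\ref{def-ext}). We then construct
finite resolutions (Theorem~\ref{thm-res}) and conclude that explicit
uniformisation is decidable (Theorem~\ref{thm-main} and
Corollary~\ref{cor-dec}). The induction behind the resolutions is that of
\citep{Wilke}, in the form used by \citep{PZ}. What is new in it is the
algebra, which records the available choices, and its iteration operation.
This operation combines the union of powers in \citep{Henckell} with a
stabilisation in the style of \citep{Simon}. For temporal logic with past we
obtain a decision procedure for relative projectivity
(Theorem~\ref{thm-proj}), and the exact complexity of unification and
admissibility with parameters (Theorem~\ref{thm-expspace}).

In the last section we show that implicit uniformisation is undecidable,
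even for total first-order relations. The same holds for every variety of
regular languages that contains the first-order languages and is not the
full one (Theorem~\ref{thm-undec}). Thus the question is answered in both
readings.

\section{Preliminary definitions and facts}

We fix notation and recall the standard facts that will be used. Proofs can
be found in \citep{Thomas,PP,DG}.

\subsection{Words and labellings}\label{sec-words}

Alphabets are finite and non-empty. We write $C^+$ for the non-empty finite
words over $C$, $C^\omega$ for the infinite words, and
$C^\infty:=C^+\cup C^\omega$. A subset of $C^\infty$ is \emph{regular} if
its finite part is regular and its infinite part is $\omega$-regular.

The logic $\FO$ has the order $<$ on positions and a unary predicate for
each letter. \emph{Definable} always means definable in $\FO$. It is
decidable whether a regular language is definable.

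A \emph{labelling} of the words over $C$ by a finite set $D$ is a family
$\theta=(\varphi_d(i))_{d\in D}$ of formulas, exactly one of which holds at
each position of each word. It maps $w\in C^\infty$ to a word
$\theta(w)\in D^\infty$ of the same length.

The \emph{$k$-type} of a finite, possibly empty, or infinite word is its
class under agreement on all sentences of quantifier rank at most $k$.

\begin{lemma}\label{lem-types}
Let $k\geq2$.
\begin{enumerate}
\item There are finitely many $k$-types, and each is definable.
\item The $k$-type of a finite or infinite concatenation depends only on the
$k$-types of the factors.
\item There is $N\geq1$ with $t^N=t^{N+1}$ for every $k$-type $t$ of finite
words.
\item The truth of a formula $\varphi(i)$ of rank at most $k$ at the
displayed letter $c$ of $ucv$ depends only on $c$ and the $k$-types of $u$
and $v$.
\end{enumerate}
\end{lemma}

\subsection{Relations and uniformisation}\label{sec-rel}

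Let $\inp$ and $\outp$ be an input and an output alphabet. A \emph{relation}
is a set $R\subseteq(\inp\times\outp)^\infty$. Its members are written as
pairs $(w,v)$ of words of equal length, and $\dom R$ is the set of their
first components. We use three notions:
\begin{itemize}
\item A \emph{solution} of $R$ is a labelling $\theta$ with
$(w,\theta(w))\in R$ for all $w\in\inp^\infty$.
\item An \emph{explicit uniformiser} of $R$ is a labelling $\theta$ with
$(w,\theta(w))\in R$ for all $w\in\dom R$.
\item A \emph{uniformisation} of $R$ is a set $L\subseteq R$ containing
exactly one pair $(w,v)$ for each $w\in\dom R$. The implicit problem asks
for a definable one.
\end{itemize}
The explicit uniformisers of $R$ are the solutions of
\[
\overline R:=R\cup\{(w,v)\in(\inp\times\outp)^\infty: w\notin\dom R\}.
\]
If $R$ is regular then so is $\overline R$, effectively.

\subsection{$\omega$-semigroups}\label{sec-sem}

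An $\omega$-semigroup consists of a semigroup $S$, a set $S_\omega$, a
product $S\times S_\omega\to S_\omega$, and an infinite product taking
sequences in $S$ to $S_\omega$. All products are invariant under regrouping
of the factors. From a regular relation $R$ one can compute a finite
$\omega$-semigroup, a morphism
$\alpha:(\inp\times\outp)^\infty\to S\cup S_\omega$ and a set $\Acc$ such
that $R=\alpha^{-1}(\Acc)$.

Subsets are multiplied elementwise. Fix $\ell\geq2$ such that $X^\ell$ is
idempotent for every $X\subseteq S$, and put
\[
X^\circ:=\bigcup_{j\geq\ell}X^j,\qquad
X^\infty:=\{s_0s_1s_2\cdots\ :\ s_i\in X\}.
\]
Then $XX^\circ=X^\circ=X^\circ X$ and $XX^\infty=X^\infty$. By Ramsey's
theorem, $X^\infty$ consists of the products $sttt\cdots$ with $s$ and $t$
in the semigroup generated by $X$. Hence it can be computed.

\subsection{Temporal language and substitutions}\label{sec-temp}

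The logic $\PLTL$ has the Boolean connectives and the operators \emph{next},
\emph{until}, \emph{previous} and \emph{since}. Its atoms are divided into
finite sets $\parr$ of parameters and $\varr$ of variables. A model is an
infinite word over $2^\parr\times2^\varr$. We write $\Mod(A)$ for the set of
models in which $A$ holds at every position. This is a regular relation with
$\inp=2^\parr$ and $\outp=2^\varr$. There is a formula $\boxplus A$ that is
true everywhere in the members of $\Mod(A)$, and false everywhere in all
other models.

\begin{theorem}[\citealp{Kamp}]\label{thm-kamp}
On infinite words, $\PLTL$-formulas and $\FO$-formulas with one free
variable define the same sets of positions.
\end{theorem}

A substitution $\theta$ replaces variables by formulas and fixes the
parameters. It is a \emph{unifier} of $A$ if $\theta(A)$ holds everywhere in
every model. A rule $A/B$ is \emph{admissible} if each unifier of $A$
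unifies $B$.

For a model $M$, let $\theta(M)$ have the same parameters as $M$, with $x$
true where $\theta(x)$ is true in $M$. Then $M\in\Mod(\theta(A))$ iff
$\theta(M)\in\Mod(A)$. Following \citep{Mojtahedi}, we call $\theta$ an
\emph{$A$-identity} if $\theta(M)=M$ for all $M\in\Mod(A)$.

\section{Explicit uniformisation}\label{sec-explicit}

Throughout this section, $R=\alpha^{-1}(\Acc)$ is a regular relation as in
Section~\ref{sec-sem}. We introduce menus (Section~\ref{sec-menus}), use
them to define extendibility, and show that a solution forces extendibility
(Section~\ref{sec-ext}). The converse is obtained from resolutions
(Sections~\ref{sec-res} and~\ref{sec-char}).

\subsection{Menus}\label{sec-menus}

A \emph{menu} is a non-empty set of non-empty subsets of $S$. An
\emph{$\omega$-menu} is the same with $S_\omega$ in place of $S$. A menu
describes our options on a piece of input: we pick a member $X$, and can
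then guarantee that the value of the piece lies in $X$.

The product of a menu $\cF$ with a menu or $\omega$-menu $\cG$ is
$\cF\cG:=\{XY:X\in\cF,\ Y\in\cG\}$. This product is associative. Let $\cF^*$
be the set of finite products of members of $\cF$, including a formal empty
product. Define
\[
\cF^\sharp:=\{PX^\circ Q: X\in\cF,\ P,Q\in\cF^*\},\qquad
\cF^\infty:=\{PX^\infty: X\in\cF,\ P\in\cF^*\}.
\]
These are the options on a long repetition. We may choose freely near its
ends. In the middle we must repeat a single choice, and we do not know how
many times.

Write $\cF\preceq\cG$ if every member of $\cF$ has a subset that belongs to
$\cG$. This preorder is compatible with products. A set $T$ of menus is
\emph{closed} if it is closed under products and under $\sharp$. For such a
set put $T^\infty:=\{\cG\cF^\infty:\cG,\cF\in T\}$.

\begin{lemma}\label{lem-menu}
Let $\cF$ be a menu.
\begin{enumerate}
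\item $\cF\cF^\sharp=\cF^\sharp=\cF^\sharp\cF$ and
$\cF\cF^\infty=\cF^\infty$.
\item $\cF^\sharp\preceq\cF^n$ for all sufficiently large $n$.
\item If $T$ is closed and $\cF\in T$, then $\cF T$ and $T\cF$ are closed,
and $\cF^\infty\in T^\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Clearly $\cF\cF^\sharp\subseteq\cF^\sharp$. Conversely
$PX^\circ Q=(PX)X^\circ Q$, and $PX$ can be written as $YP'$ with $Y\in\cF$
and $P'\in\cF^*$. The other two equations are proved in the same way.

(2) Suppose that $P$ and $Q$ are products of $i$ and $j$ members of $\cF$.
If $n\geq i+j+\ell$, then $PX^{n-i-j}Q$ belongs to $\cF^n$ and is contained
in $PX^\circ Q$. Since $\cF^\sharp$ is finite, one bound on $n$ serves all
its members.

(3) The set $\cF T$ is closed under products. If $\cG\in\cF T$, then
$\cG^\sharp=\cG\cG^\sharp\in\cF T$. The case of $T\cF$ is symmetric, and
$\cF^\infty=\cF\cF^\infty\in T^\infty$.
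\end{proof}

\subsection{Relative extendibility}\label{sec-ext}

For $a\in\inp$ let $\mu_R(a):=\{\{\alpha(a,b)\}:b\in\outp\}$. In this menu
the input letter is fixed and only the output varies. Let $T_R$ be the least
closed set containing all the menus $\mu_R(a)$.

\begin{definition}\label{def-ext}
$R$ is \emph{extendible} if every member of $T_R\cup T_R^\infty$ has an
element $X$ with $X\subseteq\Acc$.
\end{definition}

There are only finitely many menus, so extendibility is decidable. That it
does not depend on $\alpha$ will follow from Theorem~\ref{thm-main}.

\begin{example}
Let $\inp=\{a\}$ and $\outp=\{0,1\}$, and let $R$ say that the output
alternates. Let $\alpha$ record the first and last letters of an alternating
finite output, and send the other finite outputs to a zero element $z$. Then
$X^\circ=\{z\}$ for both $X\in\mu_R(a)$. Hence
$\mu_R(a)^\sharp=\{\{z\}\}$, and $R$ is not extendible.
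\end{example}

\begin{lemma}\label{lem-nec}
If $R$ has a solution, then it is extendible.
\end{lemma}
\begin{proof}
Let $\theta$ be a solution given by formulas of rank at most $k$, where
$k\geq2$. Below, types are $k$-types, $1$ is the type of the empty word, and
$N$ is as in Lemma~\ref{lem-types}.

Let $t$ be a type of non-empty words. A \emph{context} for $t$ is a pair
$(p,q)$ of types such that $p$ consists of finite words, and $q=1$ if $t$
consists of infinite words. For $w\in t$, let $\theta_{p,q}(w)$ be the part
of $\theta(uwv)$ lying over $w$, where $u\in p$ and $v\in q$. By
Lemma~\ref{lem-types}, it does not depend on $u$ and $v$. Put
\[
V(p,t,q):=\{\alpha(w,\theta_{p,q}(w)):w\in t\}.
\]
Say that $t$ \emph{enforces} a menu or $\omega$-menu $\cF$ if, for every
context $(p,q)$, some member of $\cF$ is contained in $V(p,t,q)$. As
$\theta$ is a solution, $V(1,t,1)\subseteq\Acc$. So it is enough to show
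that each member of $T_R\cup T_R^\infty$ is enforced by some type. There are
four cases.
\begin{itemize}
\item The type of the word $a$ enforces $\mu_R(a)$.

\item If $t$ enforces a menu $\cF$ and $t'$ enforces $\cG$, then $tt'$
enforces $\cF\cG$. This is because
\[
V(p,t,t'q)\,V(pt,t',q)\subseteq V(p,tt',q).
\]

\item If $t$ enforces a menu $\cF$, then $e:=t^N$ enforces $\cF^\sharp$.
Given a context $(p,q)$, choose $X,X_i,Y_i\in\cF$ for $0\leq i<N$ such that
\[
X_i\subseteq V(pt^i,t,eq),\qquad X\subseteq V(pe,t,eq),\qquad
Y_i\subseteq V(pe,t,t^iq).
\]
Let $j\geq0$. A product of $2N+j$ words of type $t$ has type $e$. Place it
in the context $(p,q)$. Its first $N$ factors then have the contexts
$(pt^i,eq)$, the next $j$ have the context $(pe,eq)$, and the last $N$ have
the contexts $(pe,t^iq)$ with $i$ decreasing. The factors can be chosen
independently. Therefore
\[
X_0\cdots X_{N-1}\,X^j\,Y_{N-1}\cdots Y_0\subseteq V(p,e,q).
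\]
The union of the left-hand sides over $j\geq\ell$ is a member of
$\cF^\sharp$.

\item If $t$ enforces a menu $\cF$, then the type $r$ of the infinite
products of words from $t$ enforces $\cF^\infty$. Given $p$, choose
$X_i\in\cF$ with $X_i\subseteq V(pt^i,t,r)$ for $0\leq i\leq N$. In such a
product, factor number $i\geq0$ has the context $(pt^i,r)$, and this is
constant for $i\geq N$. Therefore
$X_0\cdots X_{N-1}X_N^\infty\subseteq V(p,r,1)$.\qedhere
\end{itemize}
\end{proof}

\subsection{Resolutions}\label{sec-res}

The induction below treats blocks of letters as new letters. We therefore
work with an arbitrary alphabet $C$ and an arbitrary map $\mu$ from $C$ to
menus.

A \emph{selection} is a labelling $\sigma$ by subsets of $S$ that gives each
position carrying $c$ a member of $\mu(c)$. Let $\val_\sigma(w)$ be the set
of all products $s_0s_1\cdots$, of the same length as $w$, in which $s_i$
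belongs to the label of position $i$. A menu or $\omega$-menu $\cF$ is
\emph{available} on $L\subseteq C^\infty$ if for every $X\in\cF$ there is a
selection $\sigma$ such that $\val_\sigma(w)\subseteq X$ for all $w\in L$.

\begin{definition}\label{def-res}
Let $T$ be closed. A \emph{$T$-resolution} of $L\subseteq C^\infty$ is a
partition of $L$ into finitely many definable pieces, together with a member
of $T\cup T^\infty$ available on each piece.
\end{definition}

Pieces carrying a menu consist of finite words, and pieces carrying an
$\omega$-menu consist of infinite words. Availability passes to subsets.
Hence sets with a $T$-resolution are closed under finite unions and
definable subsets.

\begin{lemma}\label{lem-one}
Suppose that $T$ is closed, $\cW\in T$, and $\cW\preceq\mu(c)$ for all
$c\in C$. Then $C^\infty$ has a $T$-resolution that uses only positive powers
of $\cW$, $\cW^\sharp$ and $\cW^\infty$.
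\end{lemma}
\begin{proof}
For $X\in\cW$ and $c\in C$ choose $X_c\in\mu(c)$ with $X_c\subseteq X$. A
labelling by members of $\cW$ becomes a selection if the label $X$ on the
letter $c$ is replaced by $X_c$. This can only shrink the set of products.
So we may label by members of $\cW$.

On the words of a fixed length $n$, every position is definable, so $\cW^n$
is available. On the finite words longer than a suitable bound, $\cW^\sharp$
is available. Indeed, for $PX^\circ Q$ we label the first positions by the
factors of $P$, the last positions by the factors of $Q$, and the remaining
positions by $X$. The bound is chosen so that at least $\ell$ positions
remain. In the same way $\cW^\infty$ is available on $C^\omega$.
\end{proof}

\begin{lemma}\label{lem-group}
Suppose that $T$ is closed, $\mu(C)\subseteq T$, and $\mu(c)T=T=T\mu(c)$ for
all $c\in C$. Then some $\cW\in T$ satisfies $\cW\preceq\mu(c)$ for all
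$c\in C$.
\end{lemma}
\begin{proof}
Left and right multiplication by $\mu(c)$ are permutations of $T$. With
$m:=|T|!$, the menu $\mu(c)^m$ is therefore an identity element $\cE$ of
$T$. It is the same for all $c$. Applying Lemma~\ref{lem-menu}(2) to the
exponents $jm$ and $jm+1$, for large $j$, we get
\[
\mu(c)^\sharp\preceq\cE\qquad\text{and}\qquad\mu(c)^\sharp\preceq\mu(c).
\]
Let $\cW$ be the product of all the $\mu(c)^\sharp$, in any order. For each
$c$ we have $\cW\preceq\cE\cdots\cE\,\mu(c)\,\cE\cdots\cE=\mu(c)$.
\end{proof}

\begin{lemma}\label{lem-comp}
Let $T$ be closed.
\begin{enumerate}
\item Suppose that $L\subseteq C^+$ and $L'\subseteq C^\infty$ have
$T$-resolutions, and that one formula defines the last position of $u$ in
$uv$ for all $u\in L$ and $v\in L'$. Then $LL'$ has a $T$-resolution. Its
pieces carry the products $\cF\cG$, where $\cF$ is used for $L$ and $\cG$
for $L'$.
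\item Let $C$ be the disjoint union of non-empty sets $C_1$ and $C_2$.
Suppose that $K:=C_1^+C_2^+$ has a resolution with pieces $K_1,\ldots,K_r$
and menus $\cF_1,\ldots,\cF_r$. Put $C':=\{1,\ldots,r\}$ and
$\mu'(j):=\cF_j$. If $(C')^\infty$ has a $T$-resolution for $\mu'$, then
$K^+\cup K^\omega$ has a $T$-resolution for $\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Relativise the definitions of the pieces and of the selections to the
two sides of the definable position. For $XY\in\cF\cG$, use the selection
for $X$ on the left and the selection for $Y$ on the right.

(2) The set $K^+\cup K^\omega$ is definable, and each of its words $w$
factors uniquely into blocks from $K$. A block starts at the first position,
and wherever a letter of $C_1$ follows a letter of $C_2$. Let
$\bar w\in(C')^\infty$ list the indices of the pieces to which the blocks
belong. Any formula about $\bar w$ translates into a formula about $w$: let
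quantifiers range over the starts of blocks, and replace the letter $j$ by
the definition of $K_j$ relativised to the block.

Let $L'$ be a piece of the resolution of $(C')^\infty$, carrying $\cG$. By
the translation, $L:=\{w:\bar w\in L'\}$ is definable. We show that $\cG$ is
available on $L$. Take $Y\in\cG$ and a selection $\sigma'$ for $Y$ on $L'$.
For each $j$ and each $X\in\cF_j$ fix a selection $\sigma_{j,X}$ for $X$ on
$K_j$. Define $\sigma$ on $w$ as follows: on a block that lies in $K_j$ and
receives the label $X$ in $\sigma'(\bar w)$, use $\sigma_{j,X}$ relativised
to that block. This is a selection. Grouping each product by blocks gives
$\val_\sigma(w)\subseteq\val_{\sigma'}(\bar w)\subseteq Y$.
\end{proof}

\begin{theorem}[\textbf{Resolution}]\label{thm-res}
If $T$ is closed and $\mu(C)\subseteq T$, then $C^\infty$ has a
$T$-resolution. Moreover such a resolution, with all its selections, can be
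computed.
\end{theorem}
\begin{proof}
We use induction on the pair $(|T|,|C|)$, ordered lexicographically. If
$|C|=1$, apply Lemma~\ref{lem-one}. If $\mu(c)T=T=T\mu(c)$ for all $c$,
apply Lemmas~\ref{lem-group} and~\ref{lem-one}.

So assume that $|C|\geq2$, and that some $\cF=\mu(c)$ satisfies
$\cF T\neq T$ or $T\cF\neq T$. Put $D:=C\setminus\{c\}$ and
\[
(C_1,C_2,T'):=
\begin{cases}
(\{c\},\,D,\,\cF T)&\text{if }\cF T\neq T,\\
(D,\,\{c\},\,T\cF)&\text{otherwise.}
\end{cases}
\]
By Lemma~\ref{lem-menu}(3), $T'$ is a closed proper subset of $T$.

The set $D^\infty$ has a $T$-resolution by the induction hypothesis. The set
$\{c\}^\infty$ has one by Lemma~\ref{lem-one}, and its menus are $\cF^n$ and
$\cF^\sharp$. By Lemma~\ref{lem-comp}(1), the set $K:=C_1^+C_2^+$ has a
resolution whose menus begin, in the first case, or end, in the second case,
with a factor $\cF^n$ or $\cF^\sharp$. By Lemma~\ref{lem-menu}(1), all these
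menus lie in $T'$.

Since $|T'|<|T|$, the induction hypothesis applies to the alphabet $C'$ of
Lemma~\ref{lem-comp}(2). Hence $K^+\cup K^\omega$ has a $T'$-resolution,
which is also a $T$-resolution.

Finally, cut a word into its maximal runs of letters from $C_1$ or from
$C_2$. This shows that $C^\infty$ consists of the non-empty words in
\[
C_2^\omega\ \cup\ C_2^*K^*C_1^*\ \cup\ C_2^*K^*C_1^\omega\ \cup\
C_2^*K^*C_1^+C_2^\omega\ \cup\ C_2^*K^\omega.
\]
Split each term according to which starred factors are empty. All remaining
factors have $T$-resolutions. Each boundary between factors is the end of
the first run, or the start of one of the last two runs, so it is definable.
Lemma~\ref{lem-comp}(1) now gives a $T$-resolution of each term. Every step
of the construction is effective.
\end{proof}

\subsection{Solvability and extendibility}\label{sec-char}

\begin{theorem}\label{thm-main}
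For a regular relation $R$, the following are equivalent:
\begin{enumerate}
\item $R$ has a solution,
\item $R$ is extendible.
\end{enumerate}
\end{theorem}
\begin{proof}
$1\to2$: Lemma~\ref{lem-nec}.

$2\to1$: By Theorem~\ref{thm-res}, $\inp^\infty$ has a $T_R$-resolution for
$\mu_R$. By extendibility, each piece $L$ has a selection $\sigma_L$ with
$\val_{\sigma_L}(w)\subseteq\Acc$ for all $w\in L$. The label of a letter
$a$ has the form $\{\alpha(a,b)\}$. Replace it by the first such $b$, in a
fixed order of $\outp$. We get a labelling $\theta_L$ with
$\val_{\sigma_L}(w)=\{\alpha(w,\theta_L(w))\}$. The pieces are definable and
disjoint, so there is a labelling that agrees with $\theta_L$ on each $L$.
It is a solution.
\end{proof}

\begin{corollary}\label{cor-dec}
It is decidable whether a regular relation on finite or infinite words has
an explicit uniformiser. If it has one, then one can be computed.
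\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm-main} to $\overline R$.
\end{proof}

\begin{remark}
Let $L_0$ and $L_1$ be regular languages. Let $R$ say that the output is
constantly $b\in\{0,1\}$ and that the input is not in $L_{1-b}$. Then $R$
has a solution iff a definable language separates $L_0$ from $L_1$. So
Theorem~\ref{thm-main} includes the decidability of separation
\textup{\citep{Henckell,PZ}}.
\end{remark}

\section{Unification and admissible rules with parameters}

We now return to $\PLTL$. We first characterise relative projectivity and
admissibility, and then determine the complexity of unification and
admissibility.

\subsection{Relative projectivity}\label{sec-proj}

Call $A$ \emph{relatively projective} if there are an $A$-identity $\theta$
and a formula $E$ without variables such that $\Mod(\theta(A))=\Mod(E)$.
This is the temporal counterpart of the notion in \citep{Mojtahedi}.

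\begin{theorem}\label{thm-proj}
For a $\PLTL$-formula $A$ and $R:=\Mod(A)$, the following are equivalent:
\begin{enumerate}
\item $A$ is relatively projective,
\item $\dom R$ is definable and $R$ has an explicit uniformiser,
\item $\dom R$ is definable and $\overline R$ is extendible.
\end{enumerate}
In particular, relative projectivity is decidable.
\end{theorem}
\begin{proof}
$2\leftrightarrow3$: Theorem~\ref{thm-main}.

$1\to2$: If $M\in R$, then $\theta(M)=M$, so $M\in\Mod(E)$. If
$M\in\Mod(E)$, then $\theta(M)\in R$, and $\theta(M)$ has the same
parameters as $M$. So $\boxplus E$ defines $\dom R$. Replace all variables
in the formulas $\theta(x)$ by $\bot$. By Theorem~\ref{thm-kamp}, the
resulting formulas give an explicit uniformiser.

$2\to1$: By Theorem~\ref{thm-kamp}, the uniformiser is given by formulas
$G_x$ without variables. There is also a formula $E$ without variables such
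that $\Mod(E)$ consists of the models whose input lies in $\dom R$. Take the
familiar L\"owenheim substitution
\[
\theta(x):=(\boxplus A\wedge x)\vee(\neg{\boxplus}A\wedge G_x).
\]
It is an $A$-identity, and $\theta(M)\in R$ iff the input of $M$ lies in
$\dom R$.
\end{proof}

\begin{corollary}\label{cor-adm}
A formula $A$ is unifiable iff $\Mod(A)\cup(\inp\times\outp)^+$ is
extendible. A rule $A/B$ is admissible iff $A$ is not unifiable or
$\Mod(A)\subseteq\Mod(B)$.
\end{corollary}
\begin{proof}
A unifier remains one when the variables in it are replaced by $\bot$. So
the first statement follows from Theorems~\ref{thm-kamp}
and~\ref{thm-main}.

In the second statement, the direction from right to left is immediate.
Suppose that $A$ is unifiable and $A/B$ is admissible. The substitution
$\theta$ displayed above is then an $A$-identity that unifies $A$, and hence
$B$. For $M\in\Mod(A)$ we get $M=\theta(M)\in\Mod(B)$.
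\end{proof}

\subsection{Complexity}

In a monoid, $x\leq_J y$ means that $x=ryr'$ for some $r$ and $r'$. We need
two facts about finite monoids. The first is the standard stability
property: if $x=yr$ and $y\leq_J x$, then $y=xz$ for some $z$. The second is
the following bound.

\begin{theorem}[\citealp{Jecker}]\label{thm-jecker}
In the monoid of binary relations on a set of size $m$, a strictly
$\leq_J$-decreasing chain of idempotents has at most $(m^2+m+2)/2$ members.
\end{theorem}

In the next proof, the idea of bounding the nesting of stabilisations comes
from the theory of limitedness \citep{Kirsten}. The lower bound adapts an
argument of \citep{SVW}.

\begin{theorem}\label{thm-expspace}
Unifiability and admissibility with parameters in $\PLTL$ are
$\EXPSPACE$-complete.
\end{theorem}
\begin{proof}
The rule $A/\bot$ is admissible iff $A$ is not unifiable. The inclusion
$\Mod(A)\subseteq\Mod(B)$ can be tested in polynomial space \citep{LPZ}. By
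Corollary~\ref{cor-adm}, it is therefore enough to consider unifiability.

\emph{Upper bound.} Let $A$ have length $n$. Enlarge the output so that it
also lists the truth values of all subformulas. These values are definable,
so the existence of a solution is unchanged. The usual tableau construction
\citep{LPZ} describes the enlarged relation over an alphabet $\Delta$ of
size $2^{O(n)}$ by three kinds of conditions:
\begin{itemize}
\item a condition on the first letter,
\item a condition on each pair of consecutive letters,
\item for each of at most $n$ sets $\Delta_j\subseteq\Delta$, the condition
that $\Delta_j$ is visited infinitely often.
\end{itemize}
Map a finite word satisfying the second condition to the triple consisting
of its first letter, the set of indices $j$ visited, and its last letter.
Map an infinite word satisfying the second and third conditions to its first
letter. Map all other words to a zero. This gives an $\omega$-semigroup of
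size $2^{O(n)}$ in which $s^2=s^3$ for all $s\in S$. Let $\Acc$ consist of
$S$ and the permitted first letters.

For $X=\{s\}$, both $X^\circ=\{s^2\}$ and $X^\infty$ are singletons. So all
members of $T_R\cup T_R^\infty$ consist of singletons, and we regard them as
subsets of $S$ or $S_\omega$. Products, $\sharp$ and $\infty$ can then be
computed in time $2^{O(n)}$.

Each $\cF^\sharp$ is idempotent. It is closed under products because
$s^2\in\cF^*$ for $s\in\cF$, and $Ps^2Q=(Ps^2)(s^2Q)$ gives the other
inclusion. Embed the subsets of $S$ into the monoid of binary relations on
$S\cup\{1\}$ by
\[
\cF\mapsto\{(r,rs):r\in S\cup\{1\},\ s\in\cF\}.
\]
We have $\cF^\sharp=\cF\cF^\sharp\leq_J\cF$. If also $\cF\leq_J\cF^\sharp$,
then stability gives $\cF=\cF^\sharp Z$ for some relation $Z$, and so
\[
\cF^\sharp=\cF^\sharp\cF=\cF^\sharp\cF^\sharp Z=\cF^\sharp Z=\cF.
\]
Each member of $T_R$ is the value of an expression built from the
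$\mu_R(a)$ by products and $\sharp$. Delete every $\sharp$ that does not
change the value of its argument. The values at nested occurrences of
$\sharp$ then form strictly $\leq_J$-decreasing chains of idempotents. By
Theorem~\ref{thm-jecker}, the nesting depth is $2^{O(n)}$.

A nondeterministic machine can guess and evaluate such an expression from
left to right, storing one partial product for each level of nesting. So in
space $2^{O(n)}$ it can guess $\cG,\cF\in T_R$ and check that
$\cG\cF^\infty$ misses $\Acc$. By Savitch's theorem, extendibility is in
$\EXPSPACE$.

\emph{Lower bound.} We are given Wang tiles, a corner tile, and $n$ in
unary. The question is whether the strip $\{0,\ldots,2^n-1\}\times\mathbb N$
can be tiled with that corner and with white outer sides. This problem is
$\EXPSPACE$-complete, by the usual simulation of a machine that runs forever
in exponential space \citep{vEB}.

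Take one parameter for each tile, $n$ parameters for an address, and $n$
variables $\vec x$. There is a formula $B$ of polynomial size that says the
following at the first position:
\begin{itemize}
\item the addresses count cyclically from $0$, and each position carries one
tile,
\item the corner, side and horizontal constraints hold,
\item whenever the address equals $\vec x$, the tile matches vertically the
tile at the next position where the address equals $\vec x$.
\end{itemize}
Let $A$ say that $\vec x$ is constant in time and that $B$ fails at the
first position.

If there is a tiling, its code satisfies $B$ for every constant value of
$\vec x$. So $A$ has no unifier. If there is no tiling, every input
falsifies $B$ for some constant value of $\vec x$. There are finitely many
values, so the least such value is definable from the input. This gives a
unifier.
\end{proof}

Our labellings look both to the left and to the right. We do not know how to
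avoid this.

\begin{question}
Is unifiability with parameters decidable when substitutions may use only
\emph{next} and \emph{until}?
\end{question}

\section{Implicit uniformisation}\label{sec-implicit}

An output can certify a property of the input that $\FO$ cannot see by
itself, such as the parity of a block. Different outputs may certify
different properties. A definable uniformisation must still accept exactly
one output for each input. We turn this requirement into an exact cover
problem. The use of constraints between consecutive configurations of a
machine is related to the undecidability of regular colourings in
\citep{BFM}.

Until Corollary~\ref{cor-omega}, words are finite and may be empty.

\subsection{Proper classes of languages}\label{sec-classes}

A \emph{class} $\cV$ assigns a set of regular languages to each alphabet. We
require it to contain the definable languages, and to be closed under
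Boolean operations, left and right quotients, and inverse images of
letter-to-letter morphisms. It is \emph{proper} if it omits some regular
language. Examples of proper classes are the definable languages and their
extensions by modular predicates or by modular quantifiers.

Fix a proper class $\cV$, a regular language $K\subseteq\Gamma^*$ outside
$\cV$, and a deterministic automaton for $K$.

\begin{lemma}\label{lem-hide}
Let $L\in\cV$, and let $h$ be a letter-to-letter morphism from $\Gamma^*$ to
the words over the alphabet of $L$. There are $g_0\notin K$ and $g_1\in K$
such that $y\,h(g_0)\,y'\in L$ iff $y\,h(g_1)\,y'\in L$, for all $y$ and
$y'$.
\end{lemma}
\begin{proof}
The syntactic congruence of $L$ has finitely many classes, and each is a
Boolean combination of quotients of $L$. So their inverse images under $h$
belong to $\cV$. If there were no such $g_0$ and $g_1$, then $K$ would be a
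union of these inverse images.
\end{proof}

\subsection{Points and boxes}\label{sec-boxes}

Fix a deterministic Turing machine with a single one-way infinite tape,
whose sets of accepted and rejected inputs are effectively inseparable
\citep{Rogers}. Its initial state is not halting. Write its configurations
as words over an alphabet $\Sigma=\{0,1\}^d$, with the state attached to the
scanned symbol. The following sets are definable:
\begin{itemize}
\item $\Init_z$, the initial configuration on input $z$, followed by any
number of blanks,
\item $\Step$, the pairs of equal length consisting of a configuration and
its successor,
\item $\Rej$, the rejecting configurations.
\end{itemize}
Halting configurations have no successor.

A \emph{point} is a triple $(t,u_0,u_1)$, where $t\in\{0,1\}$ and
$u_0,u_1\in\Sigma^+$ have equal length. It is \emph{critical} if
$(u_t,u_{1-t})\in\Step$ or $u_t\in\Rej$. There are three kinds of
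\emph{boxes}, and for a given $z$ some of them are \emph{legal}:
\begin{itemize}
\item A singleton is legal if its point is not critical.
\item $N_t(u)$ is the set of points $(t,u_0,u_1)$ with $u_t=u$. It is legal
if $u\notin\Init_z$.
\item $P(u_0,u_1):=\{(0,u_0,u_1),(1,u_0,u_1)\}$. It is legal if
$(u_0,u_1)\in\Step$ or $(u_1,u_0)\in\Step$.
\end{itemize}
Each point lies in exactly one box of each kind. At least one of these three
is legal, since $\Rej\cap\Init_z=\emptyset$. A set of boxes is
\emph{definable} if, for each kind and each value of $t$, the words or pairs
of words naming its members form a definable language. The set of legal
boxes is definable.

\begin{lemma}\label{lem-acc}
If the machine accepts $z$, then some definable set of legal boxes
partitions the set of points.
\end{lemma}
\begin{proof}
Let $J$ be the set of words reachable from $\Init_z$ by zero or more steps.
Apart from finitely many short words, it consists of finitely many
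configurations followed by arbitrarily many blanks. So $J$ is definable. It
contains $\Init_z$, is closed under $\Step$, and is disjoint from $\Rej$.

Take all boxes $N_t(u)$ with $u\notin J$, and all legal boxes $P(u_0,u_1)$
with $u_0,u_1\in J$. They are legal and pairwise disjoint. We claim that
they cover every critical point $(t,u_0,u_1)$. If $u_t\notin J$, the point
lies in the chosen box $N_t(u_t)$. If $u_t\in J$, then $u_t\notin\Rej$, so
$(u_t,u_{1-t})\in\Step$. Hence $u_{1-t}\in J$, and $P(u_0,u_1)$ was chosen.

Now add the singletons of all points that are not yet covered. They are
legal by the claim, and the resulting partition is definable.
\end{proof}

\begin{lemma}\label{lem-rej}
If the machine rejects $z$, then no set of legal boxes partitions the set of
points.
\end{lemma}
\begin{proof}
Let $c_0,\ldots,c_m$ be the computation on $z$, padded to a common length.
Suppose that $\fB$ is such a partition. We show by induction on $i$ that
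$N_t(c_i)\notin\fB$ for both values of $t$.

For $i=0$ these boxes are not legal. For the induction step, fix $t$ and
consider the point with first component $t$, $u_t=c_i$ and
$u_{1-t}=c_{i+1}$. It is critical, so its singleton is not in $\fB$. By the
induction hypothesis, neither is $N_t(c_i)$. Hence $P(u_0,u_1)\in\fB$. This
box meets $N_{1-t}(c_{i+1})$ in the point $(1-t,u_0,u_1)$. Therefore
$N_{1-t}(c_{i+1})\notin\fB$.

Now consider the critical point $(0,c_m,c_m)$. Neither its singleton nor
$P(c_m,c_m)$ is legal, and $N_0(c_m)\notin\fB$. So it is not covered, a
contradiction.
\end{proof}

\subsection{Undecidability}

Write a point as a string of bits: first $t$, and then, for each $i$, the
bits of the $i$th letters of $u_0$ and $u_1$. Write a box in the same way,
with $*$ in place of each bit that it leaves free. A point lies in a box iff
their strings have equal length and agree outside the stars.

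The input alphabet is $\Gamma$ together with separators
$\#_0,\ldots,\#_{2d}$. An input is \emph{well formed} if it has the form
\[
w=v_1s_1v_2s_2\cdots v_ms_m,\qquad v_i\in\Gamma^*,\quad
s_1\cdots s_m\in\#_0(\#_1\cdots\#_{2d})^+.
\]
It represents the point whose $i$th bit is $1$ iff $v_i\in K$.

The output alphabet consists of $0$, $1$, $*$ and the states of the
automaton for $K$. If a box $\beta$ contains the point of $w$, define the
output $\out(w,\beta)$ on each block $v_is_i$ as follows:
\begin{itemize}
\item If the $i$th symbol of $\beta$ is $*$, write $*$ on the whole block.
\item Otherwise write the run of the automaton on $v_i$, and write the $i$th
bit on $s_i$.
\end{itemize}
The box $\beta$ can be read off from the outputs on the separators.

For a set $\fB$ of boxes, let $R(\fB)$ consist of the pairs
$(w,\out(w,\beta))$, where $w$ is well formed and $\beta\in\fB$ contains its
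point, together with the pairs $(w,*\cdots*)$, where $w$ is not well formed.

\begin{lemma}\label{lem-def}
If $\fB$ is definable, then so is $R(\fB)$, effectively.
\end{lemma}
\begin{proof}
Well-formedness is a condition on the first separator, on consecutive
separators and on the last letter. That each block is either starred, or
carries the correct run and bit, is a condition on the first position and on
adjacent positions. It remains to say that the outputs on the separators
spell a member of $\fB$. The pattern of stars for each kind of box is
definable. The occurrences of $\#_1$ represent the positions of $u_0$ and
$u_1$, and the letters there are read from $2d$ consecutive separators. So
the definition of $\fB$ translates into a sentence about the pair.
\end{proof}

\begin{theorem}\label{thm-undec}
Let $\cV$ be a proper class. It is undecidable whether a definable relation
on finite words, whose domain consists of all inputs, has a uniformisation
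in $\cV$. This holds for fixed alphabets. When $\cV$ is the class of
definable languages, the problem is $\Sigma^0_1$-complete.
\end{theorem}
\begin{proof}
Let $R_z$ be the relation obtained from the set of all legal boxes. By
Lemma~\ref{lem-def}, it is definable and can be computed from $z$. Every
point lies in a legal box, so its domain consists of all inputs.

Suppose that $z$ is accepted, and let $\fB$ be the partition from
Lemma~\ref{lem-acc}. Then $R(\fB)$ is a definable uniformisation of $R_z$,
so it belongs to $\cV$.

Next suppose that $L\in\cV$ is a uniformisation of $R_z$. We show that $z$
is not rejected. Apply Lemma~\ref{lem-hide} with $h(\gamma):=(\gamma,*)$.
For a point $\pi$, let $w_\pi$ be the well-formed input in which $v_i$ is
$g_0$ or $g_1$, according to the $i$th bit of $\pi$. It represents $\pi$. If
$\pi$ and $\pi'$ lie in the same box $\beta$, then the words
\[
(w_\pi,\out(w_\pi,\beta))\qquad\text{and}\qquad
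(w_{\pi'},\out(w_{\pi'},\beta))
\]
differ only by exchanging some factors $h(g_0)$ and $h(g_1)$. So either both
belong to $L$ or neither does. Let $\fB$ be the set of legal boxes for which
these words belong to $L$. Each $w_\pi$ has exactly one output in $L$, so
each point lies in exactly one member of $\fB$. By Lemma~\ref{lem-rej}, $z$
is not rejected.

Thus the set of $z$ for which $R_z$ has a uniformisation in $\cV$ contains
all accepted inputs and no rejected input. Hence it is undecidable.

For definable uniformisations the problem is recursively enumerable, since
one can decide whether a given sentence defines a uniformisation of a given
regular relation. A recursively enumerable set that separates an effectively
inseparable pair is creative, and therefore $\Sigma^0_1$-complete
\citep{Rogers}.
\end{proof}

For the class of all regular languages the answer is always positive. So
among the classes of Section~\ref{sec-classes}, this is the only one with a
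decidable uniformisation problem.

\begin{corollary}\label{cor-omega}
It is undecidable whether a definable relation on infinite words has a
definable uniformisation. It is also undecidable whether, for a
$\PLTL$-formula $A$, there is a formula $B$ with $\Mod(B)\subseteq\Mod(A)$
that has exactly one model for each valuation of the parameters.
\end{corollary}
\begin{proof}
Add an input letter $\$$. Let $R'_z$ consist of the words $y(\$,*)^\omega$
with $y\in R_z$, and of the pairs $(w,*^\omega)$ for all remaining infinite
inputs $w$. The same construction turns a definable uniformisation of $R_z$
into one of $R'_z$. Conversely, let $L$ be a definable uniformisation of
$R'_z$. Then $\{y\in R_z:y(\$,*)^\omega\in L\}$ is a uniformisation of
$R_z$, and it is definable by Lemma~\ref{lem-types}.

For the second statement, pad both alphabets so that their sizes are powers
of two, counting inputs with a new letter among the remaining inputs. Then
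apply Theorem~\ref{thm-kamp}, whose translations are effective.
\end{proof}

\appendix
\section{List of symbols and notations}
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|c|}
\hline
\textbf{Symbol}&\textbf{Meaning}&\textbf{Section}\\
\hline\hline
$C^\infty$&non-empty finite and infinite words over $C$&\ref{sec-words}\\
\hline
$\overline R$&$R$ with all outputs allowed outside its domain&\ref{sec-rel}\\
\hline
$X^\circ$, $X^\infty$&long and infinite products from $X\subseteq S$&\ref{sec-sem}\\
\hline
$\boxplus A$&$A$ holds at all positions&\ref{sec-temp}\\
\hline
$\cF^\sharp$, $\cF^\infty$&options on a long or infinite repetition&\ref{sec-menus}\\
\hline
$\cF\preceq\cG$&each member of $\cF$ has a subset in $\cG$&\ref{sec-menus}\\
\hline
$T_R$&closed set generated by the input letters&\ref{sec-ext}\\
\hline
$\val_\sigma(w)$&products permitted by the selection $\sigma$&\ref{sec-res}\\
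\hline
$N_t(u)$, $P(u_0,u_1)$&boxes&\ref{sec-boxes}\\
\hline
\end{tabular}
\end{center}

\end{document}
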